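\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvp}{\operatorname{div}_{\pi}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Irreversible Langevin samplers: the optimal increase of the large deviations rate function}
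\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rey-Bellet and Spiliopoulos showed that a measure-preserving drift increases the large deviations rate function of an overdamped Langevin equation and lowers its asymptotic variances. We determine how large this improvement can be. We write the drift as the weighted divergence of an antisymmetric matrix field $J$ and impose $\|J\|_{L^p}\le\delta$. We compute the optimal rate function and the optimal asymptotic variance for every Gibbs measure on a compact manifold of dimension $d\ge2$, every continuous observable and every $p$. For $p=\infty$ the optimal gain is exactly the factor $1+\delta^2$, and no observable is exceptional. For $p=2$ the optimal variance is governed by a Kantorovich distance. We also find the best factor that can be approached for all observables at once. In the operator norm it is $1+\lfloor d/2\rfloor\delta^2/d$ for $d\ge3$ and all $p\ge2$. On surfaces it is $1+\delta^2/2$ for $p=2$ and $\sqrt{1+\delta^2}$ for $p=\infty$.
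\end{abstract}

\maketitle

\textbf{AMS}: 60F10, 60J60, 65C05, 35B27

\section{Introduction}

Let $\pi$ be a probability measure on a manifold $E$, with density proportional to $e^{-2U}$. A mean $\bar f=\int f\,d\pi$ can be estimated by the time average $t^{-1}\int_0^tf(X_s)\,ds$ along the diffusion
\begin{equation}\label{eq:sde}
dX_t=\left[-\nabla U(X_t)+C(X_t)\right]dt+dW_t,\qquad \dv(Ce^{-2U})=0 .
\end{equation}
Every such drift $C$ preserves $\pi$. The choice $C=0$ gives the reversible Langevin equation, and one wants to know how much better the other choices can be.

An irreversible drift never decreases the spectral gap \cite{HHS}. Rey-Bellet and Spiliopoulos \cite{RS} proved the corresponding statement for the Donsker--Varadhan rate function of the empirical measure. They deduced that the rate function of an observable increases, strictly unless the observable satisfies a certain nonlinear Poisson equation, and that asymptotic variances decrease. The comparison was developed further in \cite{HNW,DLP,RS2}. For the usual choice $C=J\nabla U$, with a constant antisymmetric matrix $J$, the variance may remain bounded away from zero however large $J$ is \cite{RSgraph}. Other drifts give arbitrarily large accelerations when their size is not restricted; see \cite{CFIN,FLLX}. Section 5 of \cite{RS} ends with the problem of finding the best perturbation for a given observable. The explicit solutions that we know of concern constant matrices $J$ and Gaussian targets: see \cite{DLP} for linear and quadratic observables, and \cite{LNP,ZMSZ} for the spectral gap and the discretization error.

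In this paper we let $J$ depend on the position, as in \cite{MCF}. The generator of \eqref{eq:sde} then has the form
\[
\cL_Ju=\tfrac12e^{2U}\dv\left(e^{-2U}(I+J)\nabla u\right),
\]
so $|J|$ is the ratio of the irreversible part to the reversible part. We solve the optimization problem under the constraint $\|J\|_{L^p(\pi)}\le\delta$, for arbitrary $U$.

Our first result turns the inequality of \cite{RS} into an exact formula for the optimal gain (Theorems \ref{T:measure} and \ref{T:observable}). Under the pointwise bound $|J|\le\delta$, the rate function of any observable at any level can be multiplied by any factor below $1+\delta^2$, and by no factor above it. The asymptotic variance can be divided by the same factors. No genericity assumption is needed.

The drifts in this result depend on the observable. Our second result gives the exact factor that drifts chosen without reference to the observable can approach for all observables simultaneously (Theorem \ref{T:universal}). For $d\ge3$ and the operator norm it lies between $1+\delta^2/3$ and $1+\delta^2/2$, whatever the target and the dimension. Under a pointwise bound, surfaces behave differently, and the factor grows only linearly in $\delta$.

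The proofs borrow several ideas from homogenization. Avellaneda and Majda \cite{AM} bounded the effective diffusivity of a flow by the mean square of its stream matrix and showed that shear layers attain the bound. Two-sided variational principles like Lemma \ref{L:variance} appear in \cite{FP}, and in \cite{SFT} they are used to optimize heat transfer under a constraint on the velocity. The layering formula and the compensated compactness arguments are classical \cite{MT,Milton}. The checkerboard used in dimension two is Dykhne's \cite{Dykhne}. The link between optimal conductors and Kantorovich distances is due to Bouchitt\'e and Buttazzo \cite{BB}. What we add is a lower bound on the Donsker--Varadhan functional through which such microstructures can be used for an arbitrary target, and the matching upper and lower estimates that give the exact optima.

Section \ref{S:main} states the results. Section \ref{S:DV} contains the variational bounds, and Section \ref{S:cells} constructs the drifts. Theorems \ref{T:measure} and \ref{T:observable} are proved in Section \ref{S:one}, and Theorem \ref{T:universal} in Section \ref{S:all}.

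\section{Main results}\label{S:main}

We work in the setting of \cite{RS}, in dimension at least two.

\medskip
\noindent\textbf{(H)} $E$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$, and $U\in\mathcal C^{2+\alpha}(E)$ for some $\alpha\in(0,1)$.
\medskip

The norms $\|\cdot\|_p$ are those of $L^p(\pi)$, and $\|h\|_{H^1}^2=\|h\|_2^2+\|\nabla h\|_2^2$. We write $\mu(f)=\int f\,d\mu$ and $\dvp F=e^{2U}\dv(e^{-2U}F)$. The set $\cP(E)$ of probability measures carries the weak topology.

Let $J$ be an antisymmetric tensor field. In coordinates in which $\pi$ has density $\varrho$, put
\[
(J\nabla u)^i=J^{ik}\partial_ku,\qquad(\Div J)^k=\varrho^{-1}\partial_i(\varrho J^{ik}).
\]
Then $\dvp(J\nabla u)=\Div J\cdot\nabla u$ and $\dvp\Div J=0$. For $J\in\mathcal C^{2+\alpha}$, the operator $\cL_J=\frac12\dvp((I+J)\nabla\,\cdot\,)$ is therefore the generator of \eqref{eq:sde} with $C=\frac12\Div J$. For a constant $J$ on a flat torus this drift is $J\nabla U$. By Hodge theory, every $\pi$-preserving drift of class $\mathcal C^{1+\alpha}$ has this form, modulo a space whose dimension is the first Betti number of $E$.

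We allow either of two norms on antisymmetric matrices, and attach an integer $r$ to each:
\[
|J|=\text{the operator norm},\quad r=\lfloor d/2\rfloor;\qquad\text{or}\qquad|J|=\left(\tfrac12\tr J^TJ\right)^{1/2},\quad r=1 .
\]
They coincide for $d\le3$. In both cases $|J\xi|\le|J||\xi|$ and $\tr J^TJ\le2r|J|^2$. For $\delta>0$ and $1\le p\le\infty$, let $\cJ_p(\delta)$ be the set of antisymmetric fields $J\in\mathcal C^{2+\alpha}$ with $\|J\|_p\le\delta$.

By \cite{DV,Gartner}, the empirical measure $t^{-1}\int_0^t\delta_{X_s}ds$ satisfies a large deviations principle with rate function
\begin{equation}\label{eq:DV}
I_J(\mu)=\sup_{\phi\in\mathcal C^2(E)}-\int\left(\cL_J\phi+\tfrac12|\nabla\phi|^2\right)d\mu .
\end{equation}
In the reversible case $I_0(\mu)=\frac12\|\nabla h\|_2^2$ if $\mu=h^2\pi$ with $0\le h\in H^1$, and $I_0(\mu)=\infty$ otherwise. The time average of $f\in\mathcal C(E)$ has rate function
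\[
\tilde I_{f,J}(\ell)=\inf\{I_J(\mu):\mu(f)=\ell\},
\]
and we denote its asymptotic variance by $\sigma^2_{f,J}$. The comparison in \cite{RS} says that $I_J\ge I_0$, $\tilde I_{f,J}\ge\tilde I_{f,0}$ and $\sigma^2_{f,J}\le\sigma^2_{f,0}$.

For $2\le p\le\infty$, define $q$ by $1/p+1/q=1/2$, and set
\[
\Phi(\mu)=\tfrac12\|\nabla h\|_2^2+\tfrac{\delta^2}{2}\|\nabla h\|_q^2\qquad\text{if }\mu=h^2\pi,\ 0\le h\in H^1,
\]
and $\Phi(\mu)=\infty$ otherwise.

\begin{theorem}\label{T:measure}
Assume \textbf{(H)} and let $2\le p\le\infty$. Then $I_0\le I_J\le\Phi$ for every $J\in\cJ_p(\delta)$. For every nonempty closed convex set $\cK\subset\cP(E)$,
\[
\sup_{J\in\cJ_p(\delta)}\ \inf_{\mu\in\cK}I_J(\mu)=\inf_{\mu\in\cK}\Phi(\mu).
\]
In particular $\sup_{J\in\cJ_p(\delta)}I_J(\mu)=\Phi(\mu)$ for every $\mu\in\cP(E)$.
\end{theorem}

\begin{theorem}\label{T:observable}
Assume \textbf{(H)} and let $2\le p\le\infty$. For every $f\in\mathcal C(E)$ and $\ell\in\R$,
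\begin{align}
\sup_{J\in\cJ_p(\delta)}\tilde I_{f,J}(\ell)&=\inf\{\Phi(\mu):\mu(f)=\ell\},\label{eq:optrate}\\
\inf_{J\in\cJ_p(\delta)}\sigma^2_{f,J}&=\sup_{w\in W^{1,q}}\left\{4\pi\big((f-\bar f)w\big)-\|\nabla w\|_2^2-\delta^2\|\nabla w\|_q^2\right\}.\label{eq:optvar}
\end{align}
For $p=\infty$ these formulas read
\[
\sup_{|J|\le\delta}\tilde I_{f,J}(\ell)=(1+\delta^2)\,\tilde I_{f,0}(\ell),\qquad\inf_{|J|\le\delta}\sigma^2_{f,J}=\frac{\sigma^2_{f,0}}{1+\delta^2}.
\]
For $p=2$, let $W_f=\sup\{\pi((f-\bar f)w):\|\nabla w\|_\infty\le1\}$ be the Kantorovich distance between the measures $(f-\bar f)_+\pi$ and $(f-\bar f)_-\pi$. Then
\[
\frac{4W_f^2}{1+\delta^2}\le\inf_{J\in\cJ_2(\delta)}\sigma^2_{f,J}\le\frac{4W_f^2}{\delta^2}.
\]
\end{theorem}

Next we ask for an improvement of all observables by the same drifts. No single drift can multiply the whole rate function by a factor larger than one. Indeed, the formula in \cite[Theorem 2.3]{RS} gives $I_J\le I_0+\frac12\|C\|_\infty^2$ on smooth positive densities, where $I_0$ is unbounded. The right question therefore concerns sequences of drifts. Define
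\begin{equation}\label{eq:kappa}
\kappa_*=\begin{cases}
1+r\delta^2/d,& d\ge3,\ 2\le p\le\infty,\\
1+\delta^2/2,& d=2,\ p=2,\\
\sqrt{1+\delta^2},& d=2,\ p=\infty,\\
\infty,& d\ge2,\ 1\le p<2 .
\end{cases}
\end{equation}

\begin{theorem}\label{T:universal}
Assume \textbf{(H)} and let $(d,p)$ be as in \eqref{eq:kappa}. For $\kappa\in[1,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are $J_n\in\cJ_p(\delta)$ such that $\liminf_nI_{J_n}(\mu_n)\ge\kappa I_0(\mu)$ whenever $\mu_n\to\mu$ in $\cP(E)$.
\item[(b)] There are $J_n\in\cJ_p(\delta)$ such that $\liminf_n\tilde I_{f,J_n}(\ell)\ge\kappa\tilde I_{f,0}(\ell)$ for all $f\in\mathcal C(E)$ and $\ell\in\R$.
\item[(c)] There are $J_n\in\cJ_p(\delta)$ such that $\limsup_n\sigma^2_{f,J_n}\le\sigma^2_{f,0}/\kappa$ for all $f\in\mathcal C(E)$.
\item[(d)] $\kappa\le\kappa_*$.
\end{enumerate}
A sequence that satisfies \textup{(a)} also satisfies \textup{(b)} and \textup{(c)}.
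\end{theorem}

\begin{remark}
For $p<2$, Theorem \ref{T:universal} gives $\inf_J\sigma^2_{f,J}=0$ and $\sup_J\tilde I_{f,J}(\ell)=\infty$ for $\ell\ne\bar f$. So the problem for one observable is solved for all $p$ and all $d\ge2$. For the simultaneous problem, the case $d=2$, $2<p<\infty$ is not settled here. Monotonicity in $p$ places the best factor in that case between $\sqrt{1+\delta^2}$ and $1+\delta^2/2$.
\end{remark}

\begin{remark}
Our constraint is on $J$. The nearly optimal fields oscillate on a small scale, so the drifts $\frac12\Div J$ have large amplitude. We make no claim about the optimum under a bound on $C$ itself, or about the cost of time discretization.
\end{remark}

The following example shows the mechanism.

\begin{example}
Let $E=\R^2/\mathbb Z^2$, and let $U$ and $f$ be smooth functions of $x_1$ alone. For a constant matrix $J$, the drift $J\nabla U$ acts only on the second coordinate and brings no improvement. Take instead $J^{12}=-J^{21}=\psi(kx_2)$, where $k\in\mathbb N$ and $\psi$ is smooth and $1$-periodic, with mean zero and mean square $m$. The drift is
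\[
C=\left(-\tfrac k2\psi'(kx_2),\,-U'(x_1)\psi(kx_2)\right).
\]
Let $u(x_1)$ solve $-\cL_0u=f-\bar f$. Let $\Psi_1$ and $\Psi_2$ be periodic primitives of $\psi$ and $\psi^2-m$, and put
\[
v=\frac{\Psi_1(kx_2)\,u'}{k(1+m)},\qquad B^{21}=-B^{12}=\frac{\Psi_2(kx_2)\,u'}{k(1+m)} .
\]
Then $G=\nabla u+\Div B-J\nabla v$ equals $\nabla u/(1+m)+O(1/k)$, and Lemma \ref{L:variance}(ii) below gives $\limsup_k\sigma^2_{f,J}\le\sigma^2_{f,0}/(1+m)$. A smoothed square wave of height $\delta$ has $m$ close to $\delta^2$, so it is nearly optimal.
\end{example}

\section{The Donsker--Varadhan functional}\label{S:DV}

We use the following standard facts; see \cite{DV,Gartner} and \cite[Section 4]{RS}. For $V\in\mathcal C(E)$, the principal eigenvalue of $\cL_J+V$ is
\begin{equation}\label{eq:lambda}
\lambda_J(V)=\max_{\mu\in\cP(E)}\{\mu(V)-I_J(\mu)\}.
\end{equation}
If $V\in\mathcal C^\alpha$, the maximum is attained at a measure $h^2\pi$ with $0<h\in\mathcal C^2$. Here $h^2$ is the normalized product of the principal eigenfunctions of $\cL_J+V$ and $\cL_{-J}+V$.

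For $\mu=h^2\pi$ with $h\in H^1$, integration by parts in \eqref{eq:DV} gives
\begin{equation}\label{eq:DVh}
I_J(\mu)=\sup_{\phi\in\mathcal C^2}\int\left(h\nabla h\cdot(I+J)\nabla\phi-\tfrac12h^2|\nabla\phi|^2\right)d\pi .
\end{equation}

\begin{lemma}\label{L:upper}
If $\mu=h^2\pi$ with $h\in H^1$, then $I_J(\mu)\le\frac12\|\nabla h\|_2^2+\frac12\|J\nabla h\|_2^2$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:DVh} equals $h\nabla\phi\cdot(I-J)\nabla h-\frac12|h\nabla\phi|^2$. This is at most $\frac12|(I-J)\nabla h|^2=\frac12|\nabla h|^2+\frac12|J\nabla h|^2$.
\end{proof}

For lower bounds we split a given flux into a part carried by the diffusion and a part carried by $J$.

\begin{definition}
Let $F$ be a smooth vector field. A \emph{splitting} of $F$, relative to $J$, is a decomposition
\[
F+\Div B=G+J\nabla v,
\]
where $v$ is a smooth function and $B$ is a smooth antisymmetric field. Its \emph{cost} is the function $c=|G|^2+|\nabla v|^2$.
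\end{definition}

\begin{lemma}\label{L:lower}
If $F$ has a splitting with cost $c$, then for every $\mu\in\cP(E)$,
\[
I_J(\mu)\ge-\frac12\int(\dvp F+c)\,d\mu .
\]
In particular $I_J\ge I_0$.
\end{lemma}

\begin{proof}
Put $V=-\frac12(\dvp F+c)$, which belongs to $\mathcal C^\alpha$. First let $\mu=h^2\pi$ with $0<h\in\mathcal C^2$. Choosing $\phi=\log h+v$ in \eqref{eq:DVh} gives
\[
I_J(\mu)\ge\int\left(\tfrac12|\nabla h|^2+h\nabla h\cdot J\nabla v-\tfrac12h^2|\nabla v|^2\right)d\pi .
\]
Since $\frac12|\nabla h|^2\ge h\nabla h\cdot G-\frac12h^2|G|^2$, we obtain
\[
I_J(\mu)\ge\int\left(h\nabla h\cdot(F+\Div B)-\tfrac12h^2c\right)d\pi=\mu(V).
\]
The maximum in \eqref{eq:lambda} is attained at a measure of this kind. Hence $\lambda_J(V)\le0$, which is the asserted inequality for all $\mu$. The choice $F=\nabla\phi$, $v=0$, $B=0$ gives $I_J\ge I_0$.
\end{proof}

The variance satisfies analogous bounds. Let $P$ be the orthogonal projection of $L^2(\pi)$ vector fields onto gradients of $H^1$ functions.

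\begin{lemma}\label{L:variance}
Let $f\in\mathcal C(E)$ with $\bar f=0$.
\begin{enumerate}
\item[(i)] For every $w\in H^1$, we have $\sigma^2_{f,J}\ge4\pi(fw)-\|\nabla w\|_2^2-\|P(J\nabla w)\|_2^2$.
\item[(ii)] If $G\in L^2$ and $v\in H^1$ satisfy $-\dvp(G+J\nabla v)=2f$ weakly, then $\sigma^2_{f,J}\le\|G\|_2^2+\|\nabla v\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ solve $-\cL_Ju=f$, so that $\sigma^2_{f,J}=2\pi(fu)=\|\nabla u\|_2^2$. For (i), write
\[
4\pi(fw)=2\int(I+J)\nabla u\cdot\nabla w\,d\pi=2\int\nabla u\cdot\big(\nabla w-P(J\nabla w)\big)\,d\pi ,
\]
and use that $\nabla w$ is orthogonal to $P(J\nabla w)$.

For (ii), testing both equations with $v$ gives $\int G\cdot\nabla v\,d\pi=\int(I+J)\nabla u\cdot\nabla v\,d\pi$. Testing the equation for $(G,v)$ with $u$ then gives
\[
\sigma^2_{f,J}=\int(G+J\nabla v)\cdot\nabla u\,d\pi=\int\big((G+\nabla v)\cdot\nabla u-G\cdot\nabla v\big)\,d\pi .
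\]
Therefore $\sigma^2_{f,J}=2\sigma^2_{f,J}-\|\nabla u\|_2^2\le\|G+\nabla v\|_2^2-2\int G\cdot\nabla v\,d\pi=\|G\|_2^2+\|\nabla v\|_2^2$.
\end{proof}

\section{Oscillating drifts}\label{S:cells}

Let $\T^d=\R^d/\mathbb Z^d$ be the flat torus, and let $\av{\cdot}$ denote the mean over it. A \emph{cell} is a smooth field $j$ of antisymmetric matrices on $\T^d$. Its \emph{resistance} to the flux $\xi\in\R^d$ is
\[
R_j(\xi)=\inf\left\{\av{|g|^2+|\nabla w|^2}:\ \dv(g+j\nabla w)=0,\ \av{g+j\nabla w}=\xi\right\},
\]
where $g$ and $w$ are smooth and periodic. By Fourier series, the constraint means that $g+j\nabla w=\xi+\Div B$ for a smooth periodic antisymmetric $B$. Clearly $R_0(\xi)\le|\xi|^2$. Throughout this section $p\in[1,\infty]$ is fixed.

\subsection{From cells to the manifold}

\begin{proposition}\label{P:transfer}
Let $F_1,\dots,F_N$ be smooth vector fields and let $s,b_1,\dots,b_N$ be continuous functions on $E$. Suppose that for each $x\in E$ there are an isometric identification of $T_xE$ with $\R^d$ and a cell $j$ such that
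\[
\|j\|_{L^p(\T^d)}<s(x),\qquad R_j(F_l(x))<b_l(x)\quad(1\le l\le N).
\]
Then for all $K,\eta>0$ there are a smooth $J$ with $\|J\|_p\le\|s\|_p$ and splittings of the $F_l$ whose costs $c_l$ satisfy
\[
\int c_l\,h^2\,d\pi\le\int b_l\,h^2\,d\pi+\eta\qquad\text{whenever }\|h\|_{H^1}\le K .
\]
\end{proposition}

\begin{proof}
Fix $x_0$, with its cell $j$, and choose coordinates near $x_0$ that induce the given identification at $x_0$. Put $\xi_l=F_l(x_0)$. Choose periodic $g_l,w_l,B_l$ with
\[
g_l+j\nabla w_l=\xi_l+\Div B_l,\qquad\av{|g_l|^2+|\nabla w_l|^2}<b_l(x_0).
\]
Write $|\cdot|_x$ for the norms defined by the metric at $x$. By continuity, $x_0$ has a relatively compact neighborhood $O$ in the chart on which
\begin{equation}\label{eq:open}
\big\||j|_x\big\|_{L^p(\T^d)}<s(x),\qquad\av{|F_l(x)-\xi_l+g_l|_x^2+|dw_l|_x^2}<b_l(x).
\end{equation}
Cover $E$ by finitely many such sets $O_\nu$. Given $\tau>0$, choose smooth functions $0\le\chi_\nu\le1$ with pairwise disjoint supports contained in $O_\nu$, such that the set $\Omega$ where no $\chi_\nu$ equals $1$ has $\pi(\Omega)\le\tau$.

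On the support of $\chi_\nu$, using the coordinates and the periodic data attached to $O_\nu$, define
\[
J=\chi_\nu\,j(x/\epsilon),\qquad v_l=\epsilon\chi_\nu\,w_l(x/\epsilon),\qquad\mathcal B_l=\epsilon\chi_\nu\,B_l(x/\epsilon).
\]
Extend these by zero, and set $G_l=F_l+\Div\mathcal B_l-J\nabla v_l$. This is a splitting of $F_l$. Uniformly as $\epsilon\to0$,
\[
dv_l=\chi_\nu(dw_l)(x/\epsilon)+O(\epsilon),\qquad G_l=F_l+\chi_\nu(\Div B_l)(x/\epsilon)-\chi_\nu^2(j\nabla w_l)(x/\epsilon)+O(\epsilon).
\]
Where $\chi_\nu=1$, the last expression is $F_l-\xi_l+g_l(x/\epsilon)+O(\epsilon)$. By periodic averaging, $c_l$ converges weakly-$*$ in $L^\infty$ to a function $\bar c_l$. By \eqref{eq:open} we have $\bar c_l\le b_l$ outside $\Omega$. Everywhere we have $\bar c_l\le M$, with $M$ independent of the cutoffs.

By Rellich's theorem, the set $\{h^2:\|h\|_{H^1}\le K\}$ is compact in $L^1(\pi)$. So we can fix $\tau$ such that $M\int_\Omega h^2d\pi\le\eta/2$ on this set. Bounded weak-$*$ convergence is uniform on compact subsets of $L^1$, and $b_l>0$. The estimate on $c_l$ follows for small $\epsilon$.

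If $p=\infty$, then \eqref{eq:open} gives $|J|<s$ everywhere. If $p<\infty$, then
\[
\lim_{\epsilon\to0}\int|J|^pd\pi=\sum_\nu\int\chi_\nu^p\av{|j|_x^p}d\pi<\int s^p\,d\pi .
\]
In both cases $\|J\|_p\le\|s\|_p$ for small $\epsilon$.
\end{proof}

\subsection{Optimal cells}

\begin{definition}
A positive diagonal matrix $a$ is \emph{attainable at size $s\ge0$} if, for every finite set $\Xi\subset\R^d$ and every $\eta>0$, some cell $j$ satisfies
\[
\|j\|_{L^p(\T^d)}\le s+\eta,\qquad R_j(\xi)\le a^{-1}\xi\cdot\xi+\eta\quad(\xi\in\Xi).
\]
\end{definition}

This property is preserved by permuting the entries of $a$, by increasing $s$, and by passing to limits of pairs $(a,s)$ with a positive limit matrix.

\begin{lemma}[Shear]\label{L:shear}
For $1\le k\le d/2$ and $m\ge0$, let $a_{k,m}$ be the diagonal matrix with entries $1+m$ in positions $1,3,\dots,2k-1$ and $1$ elsewhere. If $k\le r$, then $a_{k,m}$ is attainable at size $\sqrt m$. If $p<2$, then $a_{1,m}$ is attainable at size $0$.
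\end{lemma}

\begin{proof}
Let $\psi$ be smooth and $1$-periodic with mean zero. Let $\Psi$ be a primitive of $\psi$, and put $m'=\av{\psi^2}$. Let the only nonzero entries of $j$ be
\[
j^{2i-1,2i}=-j^{2i,2i-1}=\psi(y_{2i}),\qquad 1\le i\le k .
\]
Take $g=a_{k,m'}^{-1}\xi$ and $w=\sum_{i\le k}g_{2i-1}\Psi(y_{2i})$. The only nonzero components of $j\nabla w$ are $(j\nabla w)^{2i-1}=\psi(y_{2i})^2g_{2i-1}$. So $g+j\nabla w$ is divergence free with mean $\xi$, and
\[
R_j(\xi)\le|g|^2+m'\sum_{i\le k}g_{2i-1}^2=a_{k,m'}^{-1}\xi\cdot\xi .
\]
For $k\le r$ we have $|j|\le\sup|\psi|$. Smoothed square waves have $\sup|\psi|\le\sqrt m$ and $m'$ arbitrarily close to $m$, which proves the first claim.

For the second, take $\psi(y)=\tau^{-1/2}\psi_0(y/\tau)$ on $[0,1]$, where $\psi_0\in\mathcal C_c^\infty(0,1)$ has mean zero and mean square $m$. Then $m'=m$, and $\|j\|_p=O(\tau^{1/p-1/2})$ tends to $0$ with $\tau$.
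\end{proof}

\begin{lemma}[Layers]\label{L:layers}
Let $a',a''$ be attainable at sizes $s',s''$. Let $0<\theta<1$ and $l\in\{1,\dots,d\}$. Define the diagonal matrix $a$ by
\[
a_i=\theta a_i'+(1-\theta)a_i''\quad(i\ne l),\qquad\frac1{a_l}=\frac\theta{a_l'}+\frac{1-\theta}{a_l''}.
\]
Then $a$ is attainable at size $(\theta s'^{\,p}+(1-\theta)s''^{\,p})^{1/p}$, which means $\max(s',s'')$ if $p=\infty$.
\end{lemma}

\begin{proof}
For $\xi\in\Xi$ put $\xi_i'=a_i'\xi_i/a_i$ and $\xi_i''=a_i''\xi_i/a_i$ for $i\ne l$, and put $\xi_l'=\xi_l''=\xi_l$. Write $Q'=(a')^{-1}\xi'\cdot\xi'$ and $Q''=(a'')^{-1}\xi''\cdot\xi''$. Then
\[
\theta\xi'+(1-\theta)\xi''=\xi,\qquad\theta Q'+(1-\theta)Q''=a^{-1}\xi\cdot\xi .
\]
Let $\vartheta(y_l)\in[0,1]$ be smooth and periodic, with mean $\theta$, and equal to $0$ or $1$ outside two short intervals. The field $F=\vartheta\xi'+(1-\vartheta)\xi''$ is divergence free and has mean $\xi$.

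Apply Proposition \ref{P:transfer} on $E=\T^d$, with $U=0$, to these finitely many fields. Use a cell for $a'$ where $\vartheta=1$, a cell for $a''$ where $\vartheta=0$, and the zero cell elsewhere. The hypothesis holds with
\[
s=\vartheta s'+(1-\vartheta)s''+2\eta,\qquad b=\vartheta Q'+(1-\vartheta)Q''+2\eta+\omega ,
\]
where $\omega\ge0$ is continuous, equals $\max|F|^2$ on the two intervals, and has small mean. The resulting $J$ is a cell, and $G+J\nabla v=F+\Div B$ is divergence free with mean $\xi$. Taking $h=1$, we get
\[
R_J(\xi)\le a^{-1}\xi\cdot\xi+3\eta+\av\omega,\qquad\|J\|_p\le\|s\|_p .
\]
It remains to let $\eta$ and the lengths of the intervals tend to zero.
\end{proof}

\begin{proposition}\label{P:isotropic}
In the first three cases of \eqref{eq:kappa}, the matrix $\kappa_*I$ is attainable at size $\delta$. If $p<2$, then $\kappa I$ is attainable at size $0$ for every $\kappa\ge1$.
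\end{proposition}

\begin{proof}
\emph{The case $d\ge3$.} We claim that if $a$ is attainable at size $s$, then so is $(\tr a/d)I$. Suppose that $a$ is not scalar. Choose $i,k$ with $a_i>\tr a/d>a_k$, and choose a third index $l$. Apply Lemma \ref{L:layers}, in direction $l$, to $a$ and to the matrix obtained by exchanging $a_i$ and $a_k$. Only the entries $i$ and $k$ change, and the trace and the size are unchanged. For a suitable $\theta$ the new entry $i$ equals $\tr a/d$. Finitely many such steps prove the claim. Now apply it to $a_{r,\delta^2}$ if $p\ge2$, and to $a_{1,m}$ with $m=d(\kappa-1)$ if $p<2$.

\emph{The case $d=2$, $p\le2$.} Apply Lemma \ref{L:layers}, with $l=2$, to $a'=\diag(1+m/\theta,1)$ and $a''=\diag(1,1+m)$. The result is
\[
a=\diag\Big(1+m,\ \big(\theta+\tfrac{1-\theta}{1+m}\big)^{-1}\Big),
\]
which tends to $(1+m)I$ as $\theta\to0$. For $p=2$ the sizes are $s'=\sqrt{m/\theta}$ and $s''=\sqrt m$, so $a$ is attainable at size $\sqrt{2m}$, and we take $m=\delta^2/2$. For $p<2$ all the sizes are $0$.

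\emph{The case $d=2$, $p=\infty$.} Let $\Theta$ be the rotation by a right angle. Let $\psi=\pm\delta$ form a checkerboard of four squares on $\T^2$, and put $j=\psi\Theta$ and $A=I+j$. For $\zeta\in\R^2$, let $u_\zeta$ solve $\dv(A\nabla u_\zeta)=0$ with $u_\zeta-\zeta\cdot y\in H^1(\T^2)$. Define $\bar A$ by $\bar A\zeta=\av{A\nabla u_\zeta}$.

The tensor field $A$ is invariant under the rotation by a right angle about the center of a square. It is also invariant under the reflection in a side, which changes the signs of both $\psi$ and $\Theta$. Hence $\bar A=\kappa I$ for a scalar $\kappa$, and $\kappa|\zeta|^2=\av{|\nabla u_\zeta|^2}$.

For two periodic $L^2$ fields that are both gradients, or both divergence free, the mean of their determinant is the determinant of their means. Since $\det A=1+\delta^2$ everywhere, the standard basis $\mathbf e_1,\mathbf e_2$ gives
\[
\kappa^2=\av{\det(A\nabla u_{\mathbf e_1},A\nabla u_{\mathbf e_2})}=(1+\delta^2)\av{\det(\nabla u_{\mathbf e_1},\nabla u_{\mathbf e_2})}=1+\delta^2 .
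\]
The field $A^T$ is a translate of $A$, so it has the same $\bar A$. Given $\xi$, let $u$ and $u'$ be the solutions for $A$ and $A^T$ with $\zeta=\xi/\kappa$. Put $g=\frac12\nabla(u+u')$ and $w=\frac12(u-u')$. Then $w$ is periodic, and $D=g+j\nabla w=\frac12(A\nabla u+A^T\nabla u')$ is divergence free with mean $\xi$. Moreover
\[
\av{|g|^2+|\nabla w|^2}=\tfrac12\av{|\nabla u|^2+|\nabla u'|^2}=|\xi|^2/\kappa .
\]
Finally, mollify $j$, $w$ and $D$, and redefine $g$ as $D-j\nabla w$. The bound $|j|\le\delta$ is preserved, and the new $g$ and $\nabla w$ converge in $L^2$ to the old ones.
\end{proof}

\section{Large deviations and asymptotic variance for one observable}\label{S:one}

We use Fan's minimax theorem \cite{Fan} in the following form. Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $Y$ be a convex set. If $\Lambda:X\times Y\to\R$ is convex and lower semicontinuous in $x$ and concave in $y$, then $\min_x\sup_y\Lambda=\sup_y\min_x\Lambda$.

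In this section $p\ge2$. Let $\cM$ be the convex set of smooth functions $m\ge0$ with $\|m\|_{p/2}<\delta^2$. The exponents $p/2$ and $q/2$ are conjugate, so for $h\in H^1$
\begin{equation}\label{eq:duality}
\sup_{m\in\cM}\int m|\nabla h|^2d\pi=\delta^2\|\nabla h\|_q^2\in[0,\infty].
\end{equation}

\begin{lemma}\label{L:onefield}
Let $m\in\cM$, let $F$ be a smooth vector field, and let $K,\eta>0$. There are $J\in\cJ_p(\delta)$ and a splitting of $F$ whose cost satisfies
\[
\int c\,h^2d\pi\le\int\frac{|F|^2}{1+m}\,h^2d\pi+2\eta\qquad\text{whenever }\|h\|_2=1\text{ and }\|h\|_{H^1}\le K .
\]
\end{lemma}

\begin{proof}
We may assume that $\|\sqrt m+\eta\|_p\le\delta$. At each $x$, choose an orthonormal frame in which $F(x)$ is a multiple of the first vector. By Lemma \ref{L:shear}, $a_{1,m(x)}$ is attainable at size $\sqrt{m(x)}$. So Proposition \ref{P:transfer} applies with $s=\sqrt m+\eta$ and $b=|F|^2/(1+m)+\eta$.
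\end{proof}

\begin{proof}[Proof of Theorem \ref{T:measure}]
The inequalities $I_0\le I_J\le\Phi$ follow from Lemmas \ref{L:lower} and \ref{L:upper} and H\"older's inequality. For the converse, define
\[
\Lambda(\mu;m,F)=-\frac12\int\left(\dvp F+\frac{|F|^2}{1+m}\right)d\mu ,
\]
where $m\in\cM$ and $F$ is smooth. This function is affine and continuous in $\mu$, and jointly concave in $(m,F)$.

We claim that $\sup_{m,F}\Lambda(\mu;m,F)=\Phi(\mu)$. Taking $m=0$ and $F=\nabla\phi$ shows that the supremum is at least $I_0(\mu)$. So both sides are infinite unless $\mu=h^2\pi$ with $0\le h\in H^1$. In that case
\[
\Lambda(\mu;m,F)=\int\left(h\nabla h\cdot F-\frac{h^2|F|^2}{2(1+m)}\right)d\pi .
\]
Smooth fields are dense in $L^2(\mu)$, and $\nabla h=0$ almost everywhere on $\{h=0\}$. Hence the supremum over $F$ is $\frac12\int(1+m)|\nabla h|^2d\pi$, and \eqref{eq:duality} proves the claim.

We may assume that $\inf_\cK\Phi>0$. Let $0<T<\inf_\cK\Phi$. Since $\cK$ is compact and convex, the minimax theorem provides $m$, $F$ and $\eta>0$ such that $\Lambda(\mu;m,F)\ge T+\eta$ for all $\mu\in\cK$. Take $J$ from Lemma \ref{L:onefield} with $K^2=1+2T$, and let $\mu\in\cK$. If $I_0(\mu)>T$, then $I_J(\mu)>T$. Otherwise $\mu=h^2\pi$ with $\|h\|_{H^1}\le K$, and Lemma \ref{L:lower} gives
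\[
I_J(\mu)\ge\Lambda(\mu;m,F)-\eta\ge T .
\]
Thus $\inf_\cK I_J\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:observable}]
Formula \eqref{eq:optrate} is Theorem \ref{T:measure} for $\cK=\{\mu:\mu(f)=\ell\}$. If this set is empty, both sides are infinite.

To prove \eqref{eq:optvar}, assume $\bar f=0$ and call the right-hand side $S$. Lemma \ref{L:variance}(i) and H\"older's inequality give $\sigma^2_{f,J}\ge S$ for all $J\in\cJ_p(\delta)$. For the converse, consider
\[
\Gamma(w,m)=4\pi(fw)-\int(1+m)|\nabla w|^2d\pi .
\]
For $m\in\cM$, let $w_m$ be its maximizer among functions in $H^1$ with mean zero, and put $F_m=(1+m)\nabla w_m$. Then $-\dvp F_m=2f$ and
\[
\|\nabla w_m\|_2^2\le\int\frac{|F_m|^2}{1+m}\,d\pi=\Gamma(w_m,m)\le\Gamma(w_0,0).
\]
So all the $w_m$ lie in one weakly compact ball of the mean-zero subspace of $H^1$. On this ball $\Gamma$ is concave and weakly upper semicontinuous in $w$, and it is affine in $m$. The minimax theorem and \eqref{eq:duality} give $\inf_m\Gamma(w_m,m)\le S$.

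Fix $m$, and choose a smooth $F$ with $\|F-F_m\|_2\le\eta$. Lemma \ref{L:onefield}, with $K=1$, provides $J$ and a splitting $F+\Div B=G+J\nabla v$. Lemma \ref{L:variance}(ii) applies to the pair $(G+F_m-F,\,v)$ and yields
\[
\sigma_{f,J}\le\left(\int\frac{|F|^2}{1+m}\,d\pi+2\eta\right)^{1/2}+\eta .
\]
Letting $\eta\to0$, we obtain $\inf_J\sigma^2_{f,J}\le\Gamma(w_m,m)$. This proves \eqref{eq:optvar}.

If $p=\infty$, then $q=2$, so $\Phi=(1+\delta^2)I_0$ and $S=\sigma^2_{f,0}/(1+\delta^2)$. If $p=2$, then $q=\infty$, and optimizing over multiples of $w$ gives
\[
S=\sup_{\nabla w\ne0}\frac{4\pi(fw)^2}{\|\nabla w\|_2^2+\delta^2\|\nabla w\|_\infty^2}.
\]
The stated bounds follow from $0\le\|\nabla w\|_2\le\|\nabla w\|_\infty$.
\end{proof}

\section{Improving all observables at once}\label{S:all}

We prove Theorem \ref{T:universal} in the order (d) $\Rightarrow$ (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d).

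\subsection{The rate functions}

Assume (d). If $p\ge2$, it is enough to treat $\kappa=\kappa_*$. By Proposition \ref{P:isotropic} and the continuity of $\kappa_*$ in $\delta$, there are $\kappa_n\to\kappa$ such that $\kappa_nI$ is attainable at a size smaller than $\delta$. The same is true for $p<2$, with $\kappa_n=\kappa$.

Let $F_1,F_2,\dots$ be smooth vector fields that are dense in the $\mathcal C^1$ norm. Let $J_n\in\cJ_p(\delta)$ be given by Proposition \ref{P:transfer} with
\[
N=K=n,\qquad\eta=1/n,\qquad s\equiv\delta,\qquad b_l=|F_l|^2/\kappa_n+1/n .
\]
Let $\mu_n\to\mu$. We may assume that $\liminf_n I_{J_n}(\mu_n)$ is finite, and pass to a subsequence that realizes it. Since $I_0\le I_{J_n}$, we then have $\mu_n=h_n^2\pi$ with $h_n$ bounded in $H^1$. For fixed $l$ and large $n$, Lemma \ref{L:lower} gives
\[
I_{J_n}(\mu_n)\ge-\frac12\int\left(\dvp F_l+\frac{|F_l|^2}{\kappa_n}\right)d\mu_n-\frac1n .
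\]
Let $n\to\infty$, approximate $\kappa\nabla\phi$ by the fields $F_l$, and take the supremum over $\phi$. This proves (a).

To deduce (b), choose $\mu_n$ with $\mu_n(f)=\ell$ and $I_{J_n}(\mu_n)\le\tilde I_{f,J_n}(\ell)+1/n$. If no measure satisfies the constraint, there is nothing to prove. Every subsequence of $(\mu_n)$ has a limit point $\mu$, and $\mu(f)=\ell$. Hence (a) implies (b).

\subsection{The asymptotic variance}

To pass from rate functions to variances we need an expansion that is uniform in the drift.

\begin{lemma}\label{L:expansion}
Let $f\in\mathcal C(E)$ with $\bar f=0$. There are $\beta_0,K>0$, independent of $J$, such that
\[
\left|\lambda_J(\beta f)-\tfrac12\beta^2\sigma^2_{f,J}\right|\le K|\beta|^3\qquad\text{for }|\beta|\le\beta_0 .
\]
\end{lemma}

\begin{proof}
Let $\gamma>0$ be the spectral gap of $\cL_0$. In complex $L^2(\pi)$, the operator $\cL_J$ annihilates the constants and preserves their orthogonal complement. On that complement $\operatorname{Re}(-\cL_Ju,u)\ge\gamma\|u\|_2^2$. Hence $\|(z-\cL_J)^{-1}\|\le2/\gamma$ on the circle $|z|=\gamma/2$.

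For complex $\beta$ with $|\beta|\|f\|_\infty<\gamma/2$, the operator $\cL_J+\beta f$ therefore has exactly one eigenvalue inside this circle, and it is holomorphic in $\beta$ \cite[Chapter VII]{Kato}. For real $\beta$ this eigenvalue is $\lambda_J(\beta f)$, because $|\lambda_J(\beta f)|\le|\beta|\|f\|_\infty$. Its Taylor series begins with $\beta^2\pi(f(-\cL_J)^{-1}f)=\frac12\beta^2\sigma^2_{f,J}$. It is bounded by $\gamma/2$, so Cauchy's estimates bound the remainder.
\end{proof}

Assume (b), and let $\bar f=0$ and $\beta>0$. By \eqref{eq:lambda}, $\lambda_{J_n}(\beta f)=\beta\ell_n-\tilde I_{f,J_n}(\ell_n)$ for some $\ell_n\in[0,\max f]$. Take a subsequence that realizes $\limsup_n\lambda_{J_n}(\beta f)$ and along which $\ell_n\to\ell$. Let $0\le\ell'<\ell$, or $\ell'=0$ if $\ell=0$. Each $\tilde I_{f,J_n}$ is convex and vanishes at $0$, so it is nondecreasing on $[0,\infty)$. Therefore
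\[
\limsup_n\lambda_{J_n}(\beta f)\le\beta\ell-\kappa\tilde I_{f,0}(\ell')\le\beta(\ell-\ell')+\kappa\lambda_0(\beta f/\kappa).
\]
Let $\ell'\to\ell$. Then apply Lemma \ref{L:expansion} to both sides, divide by $\beta^2$, and let $\beta\to0$. This gives (c).

\subsection{Optimality: the trace bound}

Assume (c) and $p\ge2$. We show that $\kappa\le1+r\delta^2/d$, which settles the first two cases of \eqref{eq:kappa}. We need the following fact.

\begin{lemma}\label{L:highfreq}
Let $Z\in L^2$ be antisymmetric. If $w_k$ are smooth, $\|w_k\|_\infty\to0$ and $\sup_k\|\nabla w_k\|_\infty<\infty$, then $\|P(Z\nabla w_k)\|_2\to0$.
\end{lemma}

\begin{proof}
By density we may take $Z$ smooth. Then $\dvp(Z\nabla w_k)=\dvp(w_k\Div Z)$, and so $P(Z\nabla w_k)=P(w_k\Div Z)\to0$.
\end{proof}

For smooth $w$, the observable $f=-\cL_0w$ satisfies $2\pi(fw)=\|\nabla w\|_2^2=\sigma^2_{f,0}$. Lemma \ref{L:variance}(i), with the test function $w/\kappa$, and (c) give
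\begin{equation}\label{eq:necessary}
\liminf_n\|P(J_n\nabla w)\|_2^2\ge(\kappa-1)\|\nabla w\|_2^2 .
\end{equation}
Since $\|J_n\|_2\le\delta$, we may assume that $J_n\rightharpoonup J_\infty$ in $L^2$. The fields $Z_n=J_n-J_\infty$ tend weakly to zero and satisfy $\limsup_n\int\tr Z_n^TZ_n\,d\pi\le2r\delta^2$.

Let $w_1,\dots,w_N$ be smooth functions with
\begin{equation}\label{eq:frame}
\sum_i\nabla w_i\otimes\nabla w_i=I .
\end{equation}
Write $P(Z_n\nabla w_i)=\nabla v_i$ with $\pi(v_i)=0$, suppressing the index $n$. Each $v_i$ tends to zero weakly in $H^1$ and strongly in $L^2$. Put $\Sigma_n=\sum_i\|\nabla v_i\|_2^2$ and $Y=\sum_i\nabla v_i\otimes\nabla w_i$, and let $Y_a$ be the antisymmetric part of $Y$. Then
\begin{equation}\label{eq:Sigma}
\Sigma_n=\sum_i\int Z_n\nabla w_i\cdot\nabla v_i\,d\pi=\int\tr(Z_n^TY_a)\,d\pi .
\end{equation}
By \eqref{eq:frame}, the Gram matrix $(\nabla w_i\cdot\nabla w_k)$ is an orthogonal projection, so $\tr Y^TY\le\sum_i|\nabla v_i|^2$. Next, with the smooth antisymmetric fields $B_{ik}=\nabla w_k\otimes\nabla w_i-\nabla w_i\otimes\nabla w_k$,
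\[
\int\left(\tr Y^2-(\tr Y)^2\right)d\pi=\sum_{i,k}\int\nabla v_i\cdot B_{ik}\nabla v_k\,d\pi=-\sum_{i,k}\int v_i\Div B_{ik}\cdot\nabla v_k\,d\pi\longrightarrow0 .
\]
Since $\tr Y_a^TY_a=\frac12\tr Y^TY-\frac12\tr Y^2$, it follows that $\int\tr Y_a^TY_a\,d\pi\le\frac12\Sigma_n+o(1)$. The Cauchy--Schwarz inequality in \eqref{eq:Sigma} now gives $\limsup_n\Sigma_n\le r\delta^2$.

By weak convergence,
\[
\|P(J_n\nabla w_i)\|_2^2=\|P(J_\infty\nabla w_i)\|_2^2+\|\nabla v_i\|_2^2+o(1).
\]
Sum \eqref{eq:necessary} over $i$ and use $\sum_i\|\nabla w_i\|_2^2=d$. We obtain
\[
d(\kappa-1)\le r\delta^2+\sum_i\|P(J_\infty\nabla w_i)\|_2^2 .
\]
Let $\varphi_1,\dots,\varphi_M$ be the components of a smooth isometric embedding of $E$ in $\R^M$ \cite{Nash}. For each $k\ge1$, the $2M$ functions $k^{-1}\cos(k\varphi_i)$ and $k^{-1}\sin(k\varphi_i)$ satisfy \eqref{eq:frame}. By Lemma \ref{L:highfreq}, the last sum tends to zero as $k\to\infty$. Hence $\kappa\le1+r\delta^2/d$.

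\subsection{Optimality: the determinant bound on surfaces}

It remains to show that (c) implies $\kappa^2\le1+\delta^2$ when $d=2$ and $p=\infty$. We use two published results.

The first is the compactness theorem of Murat and Tartar \cite{MT}, applied in finitely many charts. The fields $A_n=I+J_n$ are uniformly bounded and coercive. Along a subsequence, there is therefore a bounded coercive field $A$ with the following property. If $u_n\rightharpoonup u$ in $H^1$ on an open set, and $\dvp(A_n\nabla u_n)$ does not depend on $n$, then $A_n\nabla u_n\rightharpoonup A\nabla u$ in $L^2$ on that set.

The second is the Rad\'o--Kneser--Choquet theorem of Alessandrini and Nesi \cite{AN}. Let $\hat A$ be a bounded coercive matrix field, not necessarily symmetric, on a disc in $\R^2$. If $\dv(\hat A\nabla u^i)=0$ in the disc and $u^i=x_i$ on its boundary, for $i=1,2$, then $\det(\nabla u^1,\nabla u^2)>0$ almost everywhere.

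\medskip
\noindent\emph{Step 1: $\det A\ge\kappa^2$.} Write $A=S+Z$ with $S$ symmetric and $Z$ antisymmetric. Let $w$ be smooth, let $f=-\cL_0w$, and let $u$ solve $-\dvp(A\nabla u)=2f$. The mean-zero solutions of $-\cL_{J_n}u_n=f$ converge weakly to $u$, up to a constant. So (c) gives
\[
\int S\nabla u\cdot\nabla u\,d\pi=2\pi(fu)=\lim_n\sigma^2_{f,J_n}\le\|\nabla w\|_2^2/\kappa .
\]
On the other hand,
\[
\|\nabla w\|_2^2=2\pi(fw)=\int\big(S\nabla u\cdot\nabla w-\nabla u\cdot P(Z\nabla w)\big)\,d\pi .
\]
The Cauchy--Schwarz inequality and the coercivity of $S$ yield
\[
\sqrt\kappa\,\|\nabla w\|_2\le\left(\int S\nabla w\cdot\nabla w\,d\pi\right)^{1/2}+K\|P(Z\nabla w)\|_2 ,
\]
with $K$ independent of $w$. Apply this to $w=k^{-1}\chi\cos(k\varphi)$ and to $w=k^{-1}\chi\sin(k\varphi)$, where $\chi$ and $\varphi$ are smooth. Square the two inequalities, add them, and let $k\to\infty$. By Lemma \ref{L:highfreq},
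\[
\kappa\int\chi^2|\nabla\varphi|^2d\pi\le\int\chi^2\,S\nabla\varphi\cdot\nabla\varphi\,d\pi .
\]
Hence $S\ge\kappa I$ almost everywhere. In dimension two $\det A=\det S+\det Z\ge\det S$, and so $\det A\ge\kappa^2$ almost everywhere.

\medskip
\noindent\emph{Step 2: $\det A\le1+\delta^2$ on a set of positive measure.} Work in a closed coordinate disc $\mathbb D$, with Euclidean gradients. There the equation $\cL_{J_n}u=0$ reads $\dv(A_nH\nabla u)=0$, where $H$ is the density of $\pi$ times the inverse of the metric. Let $u_n^1,u_n^2$ be the solutions with boundary values $x_1,x_2$. They are bounded in $H^1(\mathbb D)$, so along a subsequence they converge weakly to $u^1,u^2$, which have the same boundary values.

We have $\det A_n=1+|J_n|^2\le1+\delta^2$, and the Jacobian of $(u_n^1,u_n^2)$ is positive by \cite{AN}. Therefore
\[
\det(A_nH\nabla u_n^1,\,A_nH\nabla u_n^2)\le(1+\delta^2)\det H\,\det(\nabla u_n^1,\nabla u_n^2).
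\]
The left side is the determinant of two divergence-free fields, and the right side contains the determinant of two gradients. By the div-curl lemma \cite{MT}, both sides pass to the limit. We get
\[
(\det A-1-\delta^2)\det(\nabla u^1,\nabla u^2)\le0\qquad\text{almost everywhere in }\mathbb D .
\]
The integral of $\det(\nabla u^1,\nabla u^2)$ equals the area of $\mathbb D$, so this Jacobian is positive on a set of positive measure. On that set $\kappa^2\le\det A\le1+\delta^2$. This completes the proof of Theorem \ref{T:universal}. \qed

\section{Conclusions}

The improvement of the rate function and of the asymptotic variance found in \cite{RS} has an exact optimal size once the antisymmetric part of the generator is bounded in $L^p$. Under a pointwise bound $\delta$, the optimal factor is $1+\delta^2$ for every target and every observable. In dimension $d\ge3$, drifts that do not depend on the observable retain exactly the fraction $r/d$ of the gain $\delta^2$. Two problems remain open: the simultaneous factor on surfaces for $2<p<\infty$, and the exact optimum for a given observable under a bound on the amplitude of the drift.

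\end{document}
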